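\documentclass[oneside,english]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cost}{\mathcal{C}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Controlled diffusion on graphs, obstacle problems and Root-type barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The controlled diffusion problem of Paterson--Peres--Thorup--Winkler--Zwick \cite{PPTWZ} and Florescu--Peres--R\'acz \cite{FPR} asks for the least number of topplings that carries mass $p$ from a vertex to distance $n$. On $\Z^d$ this number was known up to constant factors. We compare arbitrary strategies with a family of obstacle problems and show that it is asymptotic to $c_d(p)n^{d+2}$. The constant is given by a variational formula, which we solve in closed form for $d=1$. The underlying bounds hold on every regular graph. We also determine how effective the greedy rule is: up to an arbitrarily small loss of mass, it is optimal to within the power $1+o(1)$ on every transitive graph and the power $7/3$ on every regular graph, and $7/3$ is sharp.
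\end{abstract}
\maketitle

\section{Introduction}

This article studies how fast mass can be spread over a graph if only one vertex may diffuse at a time. A unit mass starts at a vertex $o$. A \emph{move} selects a vertex and topples all or part of its mass, in equal shares, to the neighbours. Given a finite set $B\ni o$ and $p\in(0,1)$, the problem is to find
\begin{equation}\tag{CD}\label{eq:CD}
N_p(B):=\min\{N:\ \text{some sequence of $N$ moves leaves mass at least $p$ outside }B\}.
\end{equation}
The main case is the ball $B_n=\{x:\operatorname{dist}(o,x)<n\}$.

The problem arose in work of Paterson--Peres--Thorup--Winkler--Zwick \cite{PPTWZ} on the overhang of stacks of blocks. They played the second moment off against an energy and found the order $n^3$ on the line. Florescu--Peres--R\'acz \cite{FPR} formulated \eqref{eq:CD} on graphs. They proved that, for fixed $d$ and $p$,
\begin{equation}\label{eq:FPR}
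cn^{d+2}\le N_p(B_n)\le Cn^{d+2}\quad\text{on }\Z^d,
\end{equation}
and they treated the comb, trees and a class of graphs of positive speed. Their basic tool for upper bounds is the \emph{greedy rule}, which always topples the whole of a largest mass in $B$. This leaves two questions. Firstly, does $N_p(B_n)/n^{d+2}$ converge on $\Z^d$, and to what? To our knowledge this was open even on $\Z$. Secondly, how far from optimal is the greedy rule on a general graph?

We answer both by treating \eqref{eq:CD} as a Skorokhod embedding problem. Root \cite{Root} solved the latter by the hitting time of a barrier, and Rost \cite{Rost} proved that this solution is extremal. Following Dupire and Cox--Wang \cite{CW}, Gassiat--Oberhauser--dos Reis \cite{GOR} derived both facts from an obstacle problem: the potential of every embedding satisfies a one-sided inequality, the barrier is the contact set of the solution, and extremality is a comparison principle. We borrow this scheme, though none of the theorems. The role of time is played by the inverse of the density at which mass is moved.

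On every regular graph this gives upper and lower bounds with the same leading constant (Theorem \ref{thm:main}). On $\Z^d$ it follows that $N_p(B_n)\sim c_d(p)n^{d+2}$ (Theorem \ref{thm:lattice}). For $d\ge2$ we have a variational formula for $c_d(p)$ but no closed form. For $d=1$ we obtain (Theorem \ref{thm:line})
\begin{equation}\label{eq:c1}
c_1(p)=\begin{cases}
\frac23\,(1-\log 3p)^{-2}, & 0<p\le \frac13e^{-\sqrt2},\\[3pt]
\frac43\,(2-\log 3p)^{-2}, & \frac13e^{-\sqrt2}\le p\le\frac13,\\[3pt]
\frac13+\frac23\log\frac{2}{3(1-p)}, & \frac13\le p<1.
\end{cases}
\end{equation}
In the first regime the optimum is attained by sending mass to one side only, and in the other two by symmetric strategies.

Some further ingredients are classical. The use of an energy for \eqref{eq:CD} comes from \cite{PPTWZ,FPR}. Without its upper obstacle, our obstacle problem is the divisible sandpile of Levine--Peres \cite{LP}, and our comparison lemma is a form of the least action principle \cite{FLP,LP}. The factor $2$ gained in Proposition \ref{prop:sweep} is familiar, on lattices, as the advantage of Gauss--Seidel over Jacobi iteration \cite{Young}.

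\subsection*{Structure of the article.}
Section \ref{sec:lower} sets up the obstacle problem and proves a lower bound for the length of \emph{any} strategy. Section \ref{sec:barrier} constructs barrier strategies that attain it. Section \ref{sec:lattice} treats $\Z^d$ and Section \ref{sec:greedy} the greedy rule. Two short lemmas that are used along the way are proved in Section \ref{sec:lemmas}.

\section{Toppling strategies as subsolutions}\label{sec:lower}

\subsection{Notation and assumptions}

\begin{assumption}\label{as}
The graph is infinite, connected, simple and $D$-regular, and $B$ is a finite set of vertices that contains $o$.
\end{assumption}

This is in force throughout. Moves outside $B$ never help. Indeed, read a move as the instruction that a particle, if it is at the selected vertex, takes a random step with a given probability. Deleting the instructions outside $B$ does not change the path up to its first exit from $B$, and freezes it afterwards. So we may restrict to moves in $B$.

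Let $P$ be the transition operator of simple random walk. We write $\langle f,g\rangle=\sum_xf(x)g(x)$ and $\|g\|=\sum_x|g(x)|$. For a finite set $A$, let $G_A$ be the Green function of the walk killed on leaving $A$. If each vertex $x$ has emitted the total mass $g(x)$, then the current distribution of mass is
\[
\mu_g:=\delta_o+Pg-g .
\]

\begin{defn}
A function $g\ge0$ is \emph{admissible} if it vanishes outside $B$ and $\mu_g\ge0$. Its exit mass is $\ex(g):=\mu_g(B^c)$. An admissible $g$ is \emph{$\lambda$-dense} if $\mu_g\ge\lambda$ on $\{g>0\}$.
\end{defn}

A \emph{strategy} is thus a sequence $0=u_0,u_1,\dots,u_N$ of admissible functions with $u_i-u_{i-1}=m_i\one_{x_i}$ and $m_i>0$. Raising $g(x)$ lowers $\mu_g$ only at $x$. Hence a move is legal if and only if it leaves nonnegative mass at the toppled vertex.

An admissible $g$ is a subsolution of $g-Pg=\delta_o$. By the maximum principle it is largest at $o$, and $g\le G_A(o,\cdot)$ if $g$ vanishes outside $A$. If $g$ is $\lambda$-dense, then $\#\{g>0\}\le1/\lambda$. We will often use that
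\begin{equation}\label{eq:touch}
f\le g\ \text{ and }\ f(x)=g(x)\quad\Longrightarrow\quad\mu_f(x)\le\mu_g(x).
\end{equation}
In particular, the maximum of two admissible (or $\lambda$-dense) functions is admissible (or $\lambda$-dense). Finally, for admissible $u$ and $v$,
\begin{equation}\label{eq:exit}
\ex(u)\le\ex(u\vee v)\le\ex(v)+\mu_v(\{u>v\}),
\end{equation}
because $\mu_{u\vee v}-\mu_v$ has total mass zero, is nonnegative outside $\{u>v\}$, and is at least $-\mu_v$ on this set.

\subsection{The obstacle problem}

Fix an admissible $u$. For $\lambda\ge0$ let $g_\lambda$ be the minimizer of the strictly convex function
\[
I_\lambda(g):=\tfrac12\langle g,g-Pg\rangle-g(o)+\lambda\langle g,1\rangle\qquad\text{over }0\le g\le u .
\]
The gradient of $I_\lambda$ is $\lambda-\mu_g$, so $g_\lambda$ is the unique solution of
\begin{equation}\label{eq:obs}
0\le g\le u,\qquad \mu_g\ge\lambda\ \text{ on }\{g>0\},\qquad \mu_g\le\lambda\ \text{ on }\{g<u\}.
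\end{equation}
In particular $g_0=u$, and $g_\lambda=0$ for $\lambda\ge1$. By Lemma \ref{lem:comp}, $g_\lambda$ is the largest $\lambda$-dense function below $u$, and it is nonincreasing, continuous and piecewise affine in $\lambda$. The contact set $\{(t,x):g_{1/t}(x)=u(x)\}$ is therefore a barrier in Root's sense: with $(t,x)$ it contains $(s,x)$ for all $s\ge t$. From \eqref{eq:exit} and \eqref{eq:obs} we get
\begin{equation}\label{eq:cut}
\ex(g_\lambda)\ge\ex(u)-\lambda\,\#B .
\end{equation}

\begin{defn}\label{def:flow}
A \emph{flow} is a family $(f_\lambda)_{\lambda>0}$, nonincreasing in $\lambda$, in which each $f_\lambda$ is $\lambda$-dense. With $f_0:=\lim_{\lambda\downarrow0}f_\lambda$, its \emph{cost} is
\[
\cost(f):=\frac12\int_0^\infty\|f_0-f_\lambda\|\,\frac{d\lambda}{\lambda^2}=\int_{(0,\infty)}\frac{-d\|f_\lambda\|}{2\lambda}.
\]
We put $\Phi_p(B):=\inf\{\cost(f):\ \ex(f_0)\ge p\}$.
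\end{defn}

Among all flows with $f_0=u$, the solution $(g_\lambda)$ of \eqref{eq:obs} is the largest, hence the cheapest.

\subsection{A lower bound for every strategy}

The cost counts moves as if each move made at density $\lambda$ toppled the mass $2\lambda$. We now show that no strategy does substantially better, whatever the sizes of its moves.

\begin{thm}\label{thm:lower}
Let a strategy with $N$ moves end in $u$, and let $g_\lambda$ solve \eqref{eq:obs}. Then
\begin{equation}\label{eq:crude}
N\ge\frac{\|u-g_\lambda\|}{2\lambda}\qquad\text{for all }\lambda>0 .
\end{equation}
Moreover, for $\varepsilon\in(0,1]$ and $\lambda_0=\varepsilon/\#B$, the flow $(g_{\lambda\vee\lambda_0})_{\lambda>0}$ has cost
\begin{equation}\label{eq:sharp}
\frac12\int_{\lambda_0}^\infty\|g_{\lambda_0}-g_\lambda\|\,\frac{d\lambda}{\lambda^2}\le N+\frac{\#B}{2}\log\frac e\varepsilon .
\end{equation}
\end{thm}

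\begin{proof}
Put $J(\lambda):=I_\lambda(u)-I_\lambda(g_\lambda)$. This is a maximum of affine functions of $\lambda$, it has the subgradient $\|u-g_\lambda\|$ at $\lambda$, and $J(0)=0$. Hence
\begin{equation}\label{eq:J}
J(\lambda)=\int_0^\lambda\|u-g_s\|\,ds .
\end{equation}

\textbf{Step 1.} \emph{One level.} Fix $\lambda$. The functions $v_i:=u_i\vee g_\lambda$ lead from $g_\lambda$ to $u$, and $v_i-v_{i-1}=m_i'\one_{x_i}$ with $0\le m_i'\le m_i$. If $m'_i>0$, then $v_i(x_i)=u_i(x_i)$. By \eqref{eq:touch} this gives $\mu_{v_i}(x_i)\ge0$, that is, $\mu_{v_{i-1}}(x_i)\ge m_i'$. Since $P(x,x)=0$,
\[
I_\lambda(v_i)-I_\lambda(v_{i-1})=m_i'\bigl(\lambda-\mu_{v_{i-1}}(x_i)\bigr)+\tfrac12(m_i')^2\le\lambda m_i'-\tfrac12(m_i')^2\le\tfrac12\lambda^2 .
\]
Thus $J(\lambda)\le N\lambda^2/2$ for all $\lambda$. By \eqref{eq:J} we have $J(2\lambda)\ge\lambda\|u-g_\lambda\|$, and \eqref{eq:crude} follows.

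\textbf{Step 2.} \emph{All levels.} We have $m_i'\in\{0,m_i\}$ unless $u_{i-1}(x_i)<g_\lambda(x_i)<u_i(x_i)$. This happens at most once for each vertex of $\{g_\lambda>0\}$. Therefore
\[
J(\lambda)\le\sum_{i=1}^N\bigl(\lambda m_i-\tfrac12m_i^2\bigr)_++\tfrac12\lambda^2\min(\#B,1/\lambda).
\]
Now $\int_0^\infty(\lambda m-\frac12m^2)_+\lambda^{-3}\,d\lambda=1$ for \emph{every} $m>0$. So $\int_{\lambda_0}^\infty J(\lambda)\lambda^{-3}\,d\lambda$ is at most the right side of \eqref{eq:sharp}. By \eqref{eq:J} and Fubini it is at least the left side.
\end{proof}

\section{The barrier solution}\label{sec:barrier}

\subsection{Sweeps}

To follow a flow at its nominal cost we have to topple masses $2\lambda$ where the density is only $\lambda$. This is possible if the vertices topple periodically and each one is, on average, half a period out of phase with its neighbours.

\begin{prop}\label{prop:sweep}
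Let $f\le g$ be admissible and let $g$ be $\lambda$-dense. Then $f$ can be turned into $g$ by at most
\[
\frac{\|g-f\|}{2\lambda}+3\,\#\{g>f\}
\]
legal moves.
\end{prop}

\begin{proof}
Let $A$ be the set where $g>f$, and write $\{s\}$ for the fractional part of a real number $s$. Lemma \ref{lem:phase} gives $\theta:A\to[0,1)$, with different values at adjacent vertices, such that
\begin{equation}\label{eq:phase}
\sum_{y\in A,\ y\sim x}\{\theta(y)-\theta(x)\}\le D/2\qquad\text{for all }x\in A.
\end{equation}
For $t\le0$ put $v_t:=g$ outside $A$, and
\[
v_t(x):=\max\Bigl(f(x),\ g(x)+2\lambda\bigl(t-\{t+\theta(x)\}\bigr)\Bigr)\qquad\text{for }x\in A .
\]
Then $v_t=f$ for very negative $t$, and $g-2\lambda\le v_0\le g$. The function $t\mapsto v_t(x)$ is a nondecreasing step function that can jump only if $t+\theta(x)\in\Z$. All its jumps except the first have size $2\lambda$, so there are at most $1+(g(x)-f(x))/(2\lambda)$ of them. Adjacent vertices never jump together.

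Each jump is a legal move. Indeed, if $x$ jumps at time $t$, then $v_t(x)=g(x)+2\lambda t$. A neighbour $y\in A$ has
\[
v_t(y)\ge g(y)+2\lambda t-2\lambda\{\theta(y)-\theta(x)\},
\]
and a neighbour $y\notin A$ has $v_t(y)\ge g(y)+2\lambda t$. By \eqref{eq:phase}, $\mu_{v_t}(x)\ge\mu_g(x)-\lambda\ge0$.

It remains to pass from $v_0$ to $g$. First raise to $g-\lambda$, one at a time, the vertices that are below this value. Then raise the vertices of $A$ to $g$, one at a time. Each of these moves leaves at least $\mu_g(x)-\lambda\ge0$ at the toppled vertex $x$.
\end{proof}

\subsection{The barrier solution as a minimizer}

Fix $\lambda_0>0$ and $\eta\in(0,1]$, and put $\lambda_j=(1+\eta)^j\lambda_0$. Every flow satisfies
\begin{equation}\label{eq:riemann}
\sum_{j\ge0}\frac{\|f_{\lambda_j}-f_{\lambda_{j+1}}\|}{2\lambda_j}\le(1+\eta)\,\cost(f),
\end{equation}
since $\|f_0-f_\lambda\|\ge\sum_{j:\,\lambda_{j+1}\le\lambda}\|f_{\lambda_j}-f_{\lambda_{j+1}}\|$. The \emph{barrier strategy} for $u$ passes through the solutions $\dots,g_{\lambda_2},g_{\lambda_1},g_{\lambda_0}$ of \eqref{eq:obs} by the sweeps of Proposition \ref{prop:sweep}. It lowers a common density level, and retires each vertex for good when it meets the barrier.

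\begin{thm}\label{thm:main}
For $0<\varepsilon<\min(p,1-p)$ and $\eta\in(0,1]$,
\[
\Phi_{p-\varepsilon}(B)-\frac{\#B}2\log\frac e\varepsilon\ \le\ N_p(B)\ \le\ (1+\eta)\,\Phi_{p+\varepsilon}(B)+\frac{9\,\#B}{\eta}\log\frac e\varepsilon .
\]
The upper bound is achieved by barrier strategies.
\end{thm}

\begin{proof}
The lower bound follows from \eqref{eq:sharp} and \eqref{eq:cut}. For the upper bound take a flow $f$ with $\ex(f_0)\ge p+\varepsilon$. Run the barrier strategy for $u=f_0$ with $\lambda_0=\varepsilon/\#B$. By \eqref{eq:cut} it moves mass at least $p$ out of $B$. By Proposition \ref{prop:sweep}, \eqref{eq:riemann} and $\cost(g)\le\cost(f)$, its length is at most
\[
(1+\eta)\cost(f)+3\sum_{j\ge0}\min(\#B,1/\lambda_j)\le(1+\eta)\cost(f)+3\,\#B\,\frac{2\log(1/\varepsilon)+3}{\eta}.\qedhere
\]
\end{proof}

\section{Sharp asymptotics on the lattice}\label{sec:lattice}

\subsection{The limit in every dimension}

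Let $\Omega=\{y\in\R^d:\sum_i|y_i|<1\}$, so that $B_n=n\Omega\cap\Z^d$. Call $g\in L^1(\R^d)$ \emph{$\lambda$-dense} if $g\ge0$, $g=0$ a.e.\ outside $\Omega$, and
\[
\mu_g:=\delta_0+\tfrac1{2d}\Delta g\ \ge\ \lambda\one_{\{g>0\}}\,dy
\]
in the sense of distributions. Then $\mu_g$ is a probability measure on $\overline\Omega$, and $\|g\|:=\int g=\int|y|^2d\mu_g\le1$. By Fatou's lemma, being $\lambda$-dense is preserved under $L^1$ limits. Define continuum flows and their cost as in Definition \ref{def:flow}, and put
\[
c_d(p):=\inf\{\cost(f):\ f\text{ is a continuum flow with }\mu_{f_0}(\Omega^c)\ge p\}.
\]

\begin{thm}\label{thm:lattice}
For all $d\ge1$ and $p\in(0,1)$ we have $N_p(B_n)/n^{d+2}\to c_d(p)\in(0,\infty)$ on $\Z^d$.
\end{thm}

\begin{proof}
For a function $f$ on $\Z^d$ write $f^{(n)}(y)=n^{d-2}f(\lfloor ny\rfloor)$. Measures are rescaled by $x\mapsto x/n$. The lattice level $\lambda n^{-d}$ then corresponds to the continuum level $\lambda$, and costs scale by $n^{d+2}$.

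Let $a$ be the potential kernel of the walk (minus the Green function if $d\ge3$), so that $Pa-a=\delta_0$. Let $\Gamma$ be the radial fundamental solution of $\frac1{2d}\Delta$. Then $a(x)=\Gamma(x)+\text{const}+O(|x|^{-d})$; see \cite[Theorems 4.3.1 and 4.4.4]{LL}, and note that $a(x)=|x|$ if $d=1$. Suppose that $\nu_n$ are probability measures on $\Z^d\cap\{|x|\le2n\}$ whose rescalings converge weakly to $\nu$. The asymptotics of $a$ imply
\begin{equation}\label{eq:pot}
(a*\nu_n-a)^{(n)}\to\Gamma*\nu-\Gamma\quad\text{in }L^1_{\rm loc}\text{ and uniformly on }\{|y|\ge3\}.
\end{equation}
Note that a compactly supported $g$ equals $a*\mu_g-a$ on the lattice, and $\Gamma*\mu_g-\Gamma$ in the continuum.

\textbf{Step 1.} \emph{Lower bound.} Take optimal strategies along a subsequence on which $N_p(B_n)/n^{d+2}$ tends to its lower limit $c$. Let $g_{n,\lambda}$ solve \eqref{eq:obs} at the level $\lambda n^{-d}$. By a diagonal argument, we may assume that the rescaled measures $\mu_{g_{n,\lambda}}$ converge for all rational $\lambda>0$. By \eqref{eq:pot}, $g_{n,\lambda}^{(n)}$ converges in $L^1$ to some $f_\lambda$, which is $\lambda$-dense by Fatou's lemma. For irrational $\lambda$ let $f_\lambda$ be the supremum over the larger rationals. This defines a flow.

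Since $\Omega^c$ is closed, \eqref{eq:cut} gives $\mu_{f_\lambda}(\Omega^c)\ge p-\lambda\operatorname{vol}(\Omega)$ for rational $\lambda$, and then $\mu_{f_0}(\Omega^c)\ge p$. By monotonicity, $\|g^{(n)}_{n,\lambda}\|\to\|f_\lambda\|$ for almost every $\lambda$. As $\#B_n=O(n^d)$, \eqref{eq:sharp} yields
\[
\frac12\int_{\lambda_0}^\infty\|f_{\lambda_0}-f_\lambda\|\,\frac{d\lambda}{\lambda^2}\le c
\]
for all small rational $\lambda_0$. Letting $\lambda_0\downarrow0$ gives $c_d(p)\le\cost(f)\le c$.

\textbf{Step 2.} \emph{Every $\lambda$-dense $g\in L^1$ is the $L^1$ limit of the rescalings of $\lambda n^{-d}$-dense lattice functions supported in $\{|x|\le4n\}$.} Let $Q_x=(x+[0,1)^d)/n$, $\nu_n(x)=\mu_g(Q_x)$ and $h=a*\nu_n-a$. Fix $s>0$. By \eqref{eq:pot}, $h^{(n)}\to g$ in $L^1_{\rm loc}$, and $A:=\{h>sn^{2-d}\}$ lies in $\{|x|\le4n\}$ for large $n$. The deficit $\xi:=(\lambda n^{-d}-\nu_n)_+\one_A$ satisfies
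\[
\|\xi\|\le\lambda\operatorname{vol}\{g=0,\ h^{(n)}>s\}\to0 .
\]
Mean exit times from $A$ are $O(n^2)$, so $\psi:=G_A\xi\ge0$ has $\|\psi\|=o(n^2)$. Put $\tilde g:=(h-\psi-sn^{2-d})_+$. If $\tilde g(x)>0$, then $x\in A$, and \eqref{eq:touch} gives $\mu_{\tilde g}(x)\ge\nu_n(x)+\xi(x)\ge\lambda n^{-d}$. Elsewhere $\mu_{\tilde g}\ge0$ trivially. Moreover $\tilde g^{(n)}\to(g-s)_+$ in $L^1$. Now let $s\to0$ slowly with $n$.

\textbf{Step 3.} \emph{Spare mass near the boundary.} Let $f$ be a flow of finite cost with $\mu_{f_0}(\Omega^c)\ge p$. Fix $\eta\in(0,1)$ and let $U=\R^d\setminus(1-\eta)\overline\Omega$. We claim that $\mu_{f_0}(U)>p$.

Otherwise $\mu_{f_0}(U\cap\Omega)=0$. Since $\mu_{f_0}(U)>0$, the function $f_0$ does not vanish a.e.\ in $U\cap\Omega$. So there are $\lambda'>0$ and $0\le\zeta\in C_c^\infty(U\cap\Omega)$ with $\kappa:=\int_{\{f_{\lambda'}>0\}}\zeta>0$. For $\lambda\le\lambda'$,
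\[
\lambda\kappa\le\int\zeta\,d(\mu_{f_\lambda}-\mu_{f_0})\le\sup|\Delta\zeta|\cdot\|f_0-f_\lambda\| .
\]
This forces $\cost(f)=\infty$, a contradiction.

\textbf{Step 4.} \emph{Upper bound.} As $U$ is open, there is $\lambda_0>0$ with $\mu_{f_{\lambda_0}}(U)>p$. Let $\lambda_j=(1+\eta)^j\lambda_0$ and choose $k$ with $\lambda_k\ge1/\eta$. Approximate $f_{\lambda_0},\dots,f_{\lambda_k}$ by lattice functions $\tilde g_0,\dots,\tilde g_k$ as in Step 2. Replacing $\tilde g_j$ by $\max_{i\ge j}\tilde g_i$, we may assume that they are ordered. By Proposition \ref{prop:sweep}, applied in $\{|x|\le4n\}$, and \eqref{eq:riemann}, we can pass through $0,\tilde g_k,\dots,\tilde g_0$ in at most
\[
\bigl((1+\eta)\cost(f)+\eta+o(1)\bigr)n^{d+2}
\]
moves. Testing against smooth functions shows that the rescaled final distribution tends to $\mu_{f_{\lambda_0}}$. So for large $n$ it has mass more than $p$ outside $B_{\lfloor(1-\eta)n\rfloor}$. Letting $\eta\to0$ gives $\limsup N_p(B_n)/n^{d+2}\le\cost(f)$. Finally, $0<c_d(p)<\infty$ by \eqref{eq:FPR}.
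\end{proof}

\subsection{The constant on the line}

\begin{thm}\label{thm:line}
The constant $c_1(p)$ is given by \eqref{eq:c1}.
\end{thm}

\begin{proof}
We reduce to a control problem for the lengths $L_+$ and $L_-$ of the two outermost intervals in which mass is being moved. Time is $\tau=\log(1/\lambda)$, where $\lambda$ is the continuum level. Let $E(\tau)=\min(e^\tau,2)$. A \emph{control} is a pair of measurable functions $L_\pm\ge0$ on $\R$ such that at each $\tau$ either
\begin{itemize}
\item[(a)] $L_+=L_-=E$, with cost rate $E^3/12$, or
\item[(b)] $L_++L_-\le E$, with cost rate $(L_+^3+L_-^3)/12$.
\end{itemize}
Its cost is the integral of the rate. For $b=(b_+,b_-)\in[0,1]^2$ and $c>0$ put
\[
\Lambda_b(L):=\sum_\pm\Bigl(\frac12\int_\R\min(e^{-\tau},b_\pm)L_\pm\,d\tau-b_\pm\Bigr),
\qquad
\Pi(c):=\sup\{\Lambda_b(L):\ b\in[0,1]^2,\ \text{cost of }L\le c\}.
\]

\textbf{Step 1.} \emph{$\Pi(c)\ge p$ for all $c>c_1(p)$.} Let an optimal strategy for $B_n$ end in $u$, and let $g_\lambda$ solve \eqref{eq:obs} on the lattice. Call a vertex \emph{active} if $0<g_\lambda<u$ there. Except at finitely many $\lambda$, the active set is locally constant, and $w=-\partial_\lambda g_\lambda$ solves $w-Pw=1$ on it and vanishes elsewhere. On an active interval of $k$ vertices, $w$ takes the values $j(k+1-j)$, $1\le j\le k$. These sum to at least $k^3/6$. Each of the two adjacent vertices receives mass $k/2$ per unit decrease of $\lambda$.

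The function $g_\lambda$ is convex on each side of $0$, so for $\lambda<1$ its support is an interval containing $0$. If $\mu_u(n)=0$, put $k_+\equiv0$ and $\lambda_+=0$. Otherwise $u>0$ on $\{0,\dots,n-1\}$. In that case let $r$ be the first vertex to the right of the support of $g_\lambda$. Let $k_+(\lambda)$ be the size of the active interval that contains $r-1$, or $0$ if $r-1$ is not active. Let $\lambda_+\le1/n$ be the level at which $r$ becomes $n$.

For $\lambda>\lambda_+$ we have $\mu_{g_\lambda}(r)\le\lambda$, and $r$ advances only when equality holds. Hence $r+\mu_{g_\lambda}(r)/\lambda$ moves continuously from $1$ to $n$ as $\lambda$ falls from $1$ to $\lambda_+$. Its derivative with respect to $\log(1/\lambda)$ is at most $k_+/2+1$. Therefore
\[
n\le1+\log\frac1{\lambda_+}+\int_{\lambda_+}^1\frac{k_+}{2}\frac{d\lambda}\lambda,
\qquad\text{while}\qquad
\mu_u(n)=\int_0^{\lambda_+}\frac{k_+}2\,d\lambda .
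\]
Multiply the inequality by $\lambda_+$ and add the identity. In either case we obtain
\begin{equation}\label{eq:gain}
\mu_u(n)\le\frac12\int_0^1\min(\lambda,\lambda_+)\,k_+\frac{d\lambda}{\lambda}-n\lambda_++O\Bigl(\frac{\log n}n\Bigr).
\end{equation}

Define $k_-$ and $\lambda_-$ in the same way on the left, and let $k_\pm=0$ for $\lambda\ge1$. Substitute $\lambda=e^{-\tau}/n$, $L_\pm=k_\pm/n$ and $b_\pm=n\lambda_\pm$. The support of $g_\lambda$ has at most $nE$ vertices, so (b) holds unless $k_+$ and $k_-$ count the same interval. If they do, then $g_\lambda<u$ on all of $B_n$. Then $g_\lambda$ minimizes $I_\lambda$ among all nonnegative functions on $B_n$, so it is symmetric. Either its support is $B_n$, or no mass has left $B_n$ and $(k_++2)\lambda\ge1$. Thus $E-2/n\le L_\pm\le E$, and at such times we raise $L_\pm$ to $E$.

Finally fix a large $\tau_0$ and set $L_\pm=0$ for $\tau>\tau_0$. The result is a control. By \eqref{eq:sharp} and the second formula for $\cost$, its cost is at most $N_p(B_n)/n^3+o(1)$. By \eqref{eq:gain}, $\Lambda_b(L)\ge p-2e^{-\tau_0}-o(1)$. Let $n\to\infty$ and then $\tau_0\to\infty$.

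\textbf{Step 2.} \emph{The best control for a given $b\ne0$.} For $\sigma\in\R$ put
\[
A_\pm(\tau):=\sqrt{2H\min(e^{-\tau},b_\pm)},
\]
where $H>0$ is chosen so that $A_+(\sigma)+A_-(\sigma)=E(\sigma)$. Let $L^{b,\sigma}$ be the control that is in mode (a) for $\tau<\sigma$ and equals $(A_+,A_-)$ for $\tau\ge\sigma$. We claim that at every $\tau$ it maximizes
\[
\tfrac14(A_+^2L_++A_-^2L_-)-\text{cost rate}.
\]
In mode (a) this expression equals $W(E):=\frac14(A_+^2+A_-^2)E-\frac1{12}E^3$.

If $\tau\ge\sigma$, then $E\ge A_++A_-$. The best choice in mode (b) is $L_\pm=A_\pm$, and its value is
\[
\tfrac16(A_+^3+A_-^3)=W(A_++A_-)\ge W(E).
\]
If $\tau<\sigma$, then $E\le A_++A_-$, so the best choice in mode (b) has $L_++L_-=E$. It falls short of $W(E)$ by $\frac14(A_+^2L_-+A_-^2L_+-EL_+L_-)$. This is nonnegative, because $(A_+^2L_-+A_-^2L_+)E\ge(A_++A_-)^2L_+L_-$ by Cauchy--Schwarz.

Hence $L^{b,\sigma}$ maximizes $H\Lambda_b$ minus the cost. Its cost is continuous in $\sigma$ and tends to $0$ and $\infty$ as $\sigma\to-\infty$ and $\sigma\to\infty$. If we choose $\sigma$ so that the cost is $c$, then $L^{b,\sigma}$ maximizes $\Lambda_b$ among the controls of cost at most $c$.

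\textbf{Step 3.} \emph{The best $b$.} Suppose $\Pi(c)>0$. Since $L_\pm\le E$, the maps $b\mapsto\Lambda_b(L)$ are equicontinuous. So $\Pi(c)=\Lambda_b(L)$ for some $b\neq0$ and some $L=L^{b,\sigma}$ of cost $c$. In particular, $b$ is optimal for this fixed $L$. The function $\Lambda_b(L)$ is concave in $b_\pm$, with derivative
\[
\tfrac12\int_{-\infty}^{\tau_\pm}L_\pm\,d\tau-1,\qquad\tau_\pm:=\log(1/b_\pm),
\]
which is negative at $b_\pm=1$. So on each side either $b_\pm=0$, or the derivative vanishes and the side contributes $\frac12\int_{\tau_\pm}^\infty e^{-\tau}L_\pm\,d\tau$.

If $\sigma>\log2$, this forces $b_\pm=1/2$, and $L_\pm=e^{(\sigma-\tau)/2}$ for $\tau\ge\sigma$. Integration gives
\begin{equation}\label{eq:large}
c=\tfrac13+\tfrac23(\sigma-\log2)>\tfrac13,\qquad\Lambda_b(L)=1-\tfrac43e^{-\sigma}>\tfrac13 .
\end{equation}

If $\sigma\le\log2$, put $\ell_\pm=A_\pm(\sigma)$ and $S=\ell_++\ell_-=e^\sigma$. On a side with $\ell_\pm>0$ we have $\tau_\pm=\sigma+(2-S)/\ell_\pm$. There $L_\pm=\ell_\pm$ on $[\sigma,\tau_\pm]$, and $L_\pm=\ell_\pm e^{(\tau_\pm-\tau)/2}$ afterwards. Write $z_\pm=e^{-(2-S)/\ell_\pm}$, with $z_\pm=0$ if $\ell_\pm=0$. Then
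\begin{equation}\label{eq:small}
c=\frac{S^3}{36}+\sum_\pm\Bigl(\frac{(2-S)\ell_\pm^2}{12}+\frac{\ell_\pm^3}{18}\Bigr)=\frac{\ell_+^2+\ell_-^2}{6},
\qquad
\Lambda_b(L)=\frac{\ell_+z_++\ell_-z_-}{3S}\le\frac13 .
\end{equation}

For $c>1/3$ the value in \eqref{eq:large} is the larger one. For $c\le1/3$ only \eqref{eq:small} can occur, and we maximize it over the arc
\[
\ell_\pm=\tfrac12S(1\pm t),\qquad S=\sqrt{12c/(1+t^2)},\qquad0\le t\le1 .
\]
The derivative of $(\ell_+z_++\ell_-z_-)/S$ in the tangent direction $(\ell_-,-\ell_+)$ is
\[
\frac1S\Bigl(\frac{2-S}{\ell_+\ell_-}+\frac2S\Bigr)\bigl(z_+\ell_-^2-z_-\ell_+^2\bigr).
\]
It has the sign of $(2-S)/S-(1-t^2)\artanh(t)/t$. The first term increases with $t$, and
\[
(1-t^2)\frac{\artanh t}t=1-\sum_{j\ge1}\frac{2t^{2j}}{4j^2-1}
\]
decreases. So the sign can only change from minus to plus, and the maximum is at $t=0$ or $t=1$. The values in \eqref{eq:large} and \eqref{eq:small} are all attained by controls, so indeed $\Pi(c)>0$, and
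\begin{equation}\label{eq:Pi}
\Pi(c)=\begin{cases}
\frac13\max\bigl(e^{2-2/\sqrt{3c}},\ e^{1-2/\sqrt{6c}}\bigr),& c\le1/3,\\[2pt]
1-\frac23e^{(1-3c)/2},& c\ge1/3 .
\end{cases}
\end{equation}
This is an increasing homeomorphism of $(0,\infty)$ onto $(0,1)$, and its inverse is the right side of \eqref{eq:c1}. By Step 1, $c_1(p)\ge\Pi^{-1}(p)$.

\textbf{Step 4.} \emph{The three controls in \eqref{eq:Pi} come from continuum flows.} Let $\lambda=e^{-\tau}$. For $\tau<\sigma$ use the single interval $(-E/2,E/2)$. At time $\sigma$ cut it into a left and a right interval of lengths $L_-$ and $L_+$, discarding an interval of length zero. The outer end of each moves outwards at speed $L_\pm/2$ until it reaches $\pm1$, where it stays. The inner end follows at distance $L_\pm$.

Starting from $f_\infty=0$, let $-\partial_\lambda f_\lambda(y)=(y-\alpha)(\beta-y)$ on each current interval $(\alpha,\beta)$, and $0$ elsewhere. Per unit decrease of $\lambda$, this removes density $1$ from the interval and delivers mass $(\beta-\alpha)/2$ to each end. That is exactly what an end advancing at speed $(\beta-\alpha)/2$ in $\tau$ needs to fill the new ground to density $\lambda$. So the density on the current intervals is $\lambda$. A retreating end leaves density at least $\lambda$ behind, which is never moved again. Hence $f$ is a flow. An interval of length $L$ costs $L^3/12$ per unit of $\tau$, and it delivers mass $e^{-\tau}L/2$ per unit of $\tau$ to an end at $\pm1$. So $\cost(f)=c$ and $\mu_{f_0}(\Omega^c)=\Lambda_b(L)$. This gives $c_1(p)\le\Pi^{-1}(p)$.
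\end{proof}

\section{The greedy rule}\label{sec:greedy}

Let $M_q(B)$ be the number of moves that the greedy rule needs to move mass $q$ out of $B$. The results hold for any way of breaking ties. For a finite set $A$ let $\gamma(A)$ be the smallest eigenvalue of $1-P$ on functions that vanish outside $A$, and put $\gamma(m):=\inf\{\gamma(A):\#A\le m\}$.

\subsection{Regular graphs}

\begin{lem}\label{lem:greedy}
Suppose that all moves of a greedy run have size at least $\vartheta$, and let $A$ be the set of toppled vertices. Then $\#A\le1+D/\vartheta$, and the run has at most $8/(\vartheta\gamma(A))$ moves.
\end{lem}

\begin{proof}
The first claim is a standard sandpile argument; cf.\ \cite{FLP}. The set $A$ is connected, so it spans at least $\#A-1$ edges. Along each of them, the endpoint that topples last sends mass at least $\vartheta/D$ to the other endpoint, where it stays.

For the second claim let $\mu$ be the current distribution restricted to $A$. Toppling the whole mass $m$ of a vertex lowers $\langle\mu,G_A\mu\rangle$ by $m^2$. Just before the first move of size in $(s,2s]$ we have $\mu\le2s$, so $\langle\mu,G_A\mu\rangle\le2s/\gamma(A)$. Hence there are at most $2/(s\gamma(A))$ such moves. Sum over $s=2^{-j}\ge\vartheta/2$.
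\end{proof}

\begin{thm}\label{thm:greedy}
For $0<q<p<1$ there is $C=C(D,p,q)$ such that, with $N=N_p(B)$,
\[
M_q(B)\le\frac{CN}{\gamma(CN)}\qquad\text{and}\qquad M_q(B)\le CN^{7/3}.
\]
\end{thm}

\begin{proof}
Let an optimal strategy end in $u$, so that $\#\{u>0\}\le N$. By \eqref{eq:exit}, as long as the greedy rule has not finished, the set $\{u>0\}$ carries mass more than $p-q$. So all greedy moves have size at least $\vartheta=(p-q)/N$, and Lemma \ref{lem:greedy} gives the first bound.

Let the greedy run end in $v$. Then $M_q(B)\le\|v\|/\vartheta\le(1+D/\vartheta)\,v(o)/\vartheta$, and it remains to show that $v(o)=O(N^{1/3})$. By the symmetry of $P$,
\[
(1-p)v(o)\ge\langle\mu_u,v\rangle=v(o)-u(o)+\langle u,\mu_v\rangle\ge v(o)-u(o),
\]
so $v(o)\le u(o)/p$.

Summing $g-Pg\le\delta_o$ over a level set $\{g>t\}$ shows that an admissible $g$ changes by at most $D$ along an edge. Following an infinite self-avoiding path from $o$, we obtain $\|u\|\ge u(o)^2/(2D)$ and $g_\lambda(o)\le D/\lambda$. The latter gives $\|g_\lambda\|\le D/\lambda^2$. Now \eqref{eq:crude} with $\lambda=2D/u(o)$ yields $N\ge u(o)^3/(16D^2)$.
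\end{proof}

\begin{example}[The exponent $7/3$ is sharp]
Let $p=1/10$, fix $q<p$ and let $R$ be large. A \emph{diamond} is $K_4$ minus an edge. Join $3R$ diamonds into a chain by bridges between their vertices of degree two. Let $o$ be an endpoint of the bridge that has $R$ diamonds on its left and $2R$ on its right. Join the left end of the chain to the root of a \emph{trap}, which is a complete binary tree with $m\asymp R^3$ vertices whose leaves are linked in a cycle. Join the right end to the root of an infinite binary tree. The graph is $3$-regular.

Put $\vartheta=1/(100(m+12R))$, and let $k$ be minimal with $(1+3/\vartheta)2^{-k}<q$. Then $2^k\asymp R^3$. Let $B$ be the ball around $o$ that reaches exactly to generation $k$ of the infinite tree. It contains the trap.

We first show that $N_p(B)=O(R^3)$. Run the greedy rule within the chain until it holds mass at most $0.01$. The walk from $o$ leaves the chain on the right with probability $1/3+o(1)$, so at least $0.3$ arrives at the root of the infinite tree. Then run the greedy rule within generations $0,\dots,k$ until they hold at most $0.01$. The walk from the root never enters the chain with probability $1/2$, so at least $0.14$ leaves $B$. The chain has $\gamma\gtrsim R^{-2}$ and the tree has $\gamma\gtrsim1$. By Lemma \ref{lem:greedy}, both stages take $O(R^3)$ moves.

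Now run the greedy rule in $B$. While its moves have size at least $\vartheta$, it topples at most $1+3/\vartheta$ vertices. By symmetry and the bound by $G_B(o,\cdot)$, at most $2^{-k}$ can leave $B$ through any one vertex of generation $k$. So, before it finishes, the run reaches a state $v$ in which all masses in $B$ are below $\vartheta$. The chain and the trap then hold at most $0.01$.

Hence $v$ drops by at least $3\cdot0.99$ across each bridge to the right of $o$. By the maximum principle it does not increase across the diamonds there, so $v(o)\ge5R$. Summing $Pv-v$ over the sublevel sets of $v$ to the left of $o$ shows that $v$ changes by at most $0.03$ along each edge on that side. The trap is within distance $4R$ of $o$, so $v\ge R$ on it. Apply \eqref{eq:crude} to this part of the run, with $\lambda=2/m$. Since $g_\lambda$ vanishes on at least half of the trap,
\[
M_q(B)\ge Rm^2/8\asymp R^7\gtrsim N_p(B)^{7/3}.
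\]
\end{example}

\subsection{Transitive graphs}

We recall three facts about infinite vertex-transitive graphs; see \cite{CSC,HSC} and, for the transitive setting, \cite{LyP,Woess}. Let $\rho(m)=\min\{r:\#B_r\ge m\}$.
\begin{enumerate}
\item The Coulhon--Saloff-Coste and Cheeger inequalities give $\gamma(m)\ge c\,\rho(2m)^{-2}$. If the graph is nonamenable, then $\gamma(m)\ge c$.
\item By the theorems of Gromov and Trofimov, either $\#B_r\asymp r^d$ for an integer $d\geq1$, or $\rho(m)=m^{o(1)}$.
\item If $\#B_r\asymp r^d$, then $P^t(x,y)\le Ct^{-d/2}\exp(-\operatorname{dist}(x,y)^2/(Ct))$ for $t\geq1$.
\end{enumerate}

\begin{cor}
On every transitive graph and for $0<q<p<1$,
\[
M_q(B_n)\le N_p(B_n)^{1+o(1)}\qquad\text{as }n\to\infty .
\]
The ratio $M_q(B_n)/N_p(B_n)$ is $O(\log^2N_p(B_n))$ if the growth is exponential, and bounded if the graph is nonamenable. If $\#B_r\asymp r^d$, then $M_p(B_n)\asymp N_p(B_n)\asymp n^{d+2}$.
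\end{cor}

\begin{proof}
For superpolynomial growth, combine Theorem \ref{thm:greedy} with the first two facts. Now let $\#B_r\asymp r^d$. All greedy moves have size at least $(1-p)/\#B_n$, and $\gamma(B_n)\gtrsim n^{-2}$. So $N_p(B_n)\le M_p(B_n)=O(n^{d+2})$ by Lemma \ref{lem:greedy}.

Conversely, let an optimal strategy end in $u$. Let $T$ be the exit time of the walk from $B_n$, and put $h(x)=\mathbb E_x[(1+K/n^2)^{-T}]$. By the Gaussian bound and Ottaviani's maximal inequality, $\mathbb P_o(T\le sn^2)\to0$ as $s\to0$, uniformly in $n$. So we can fix $K$ such that $h(o)\le p/2$ for large $n$. Since $Ph-h\le K/n^2$ on $B_n$,
\[
p\le\langle\mu_u,h\rangle\le p/2+K\|u\|/n^2 ,
\]
that is, $\|u\|\gtrsim n^2$. The Gaussian bound also shows that mean exit times from sets of $m$ vertices are $O(m^{2/d})$. Hence $\|g_\lambda\|=O(\lambda^{-2/d})$. Now \eqref{eq:crude}, with $\lambda$ a large multiple of $n^{-d}$, gives $N_p(B_n)\gtrsim n^{d+2}$.
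\end{proof}

\section{A comparison for the obstacle problem and a lemma about phases}\label{sec:lemmas}

\subsection{Comparison}

\begin{lem}\label{lem:comp}
The solution $g_\lambda$ of \eqref{eq:obs} is the largest $\lambda$-dense function below $u$. It is nonincreasing, continuous and piecewise affine in $\lambda\in[0,\infty)$.
\end{lem}

\begin{proof}
Where $g_\lambda=0$ we trivially have $\mu_{g_\lambda}\ge0$, so $g_\lambda$ is $\lambda$-dense. Let $f\le u$ be $\lambda$-dense. On the finite set $\{f>g_\lambda\}$ we have $f>0$ and $g_\lambda<u$, hence $\mu_f\ge\lambda\ge\mu_{g_\lambda}$. So $f-g_\lambda$ is subharmonic on this set. A positive maximum would propagate to the whole infinite graph, which is impossible. Thus $f\le g_\lambda$.

Monotonicity follows, because a $\lambda'$-dense function is $\lambda$-dense for $\lambda\le\lambda'$. Continuity follows from the uniqueness of the minimizer on a compact set. Once we know where $g_\lambda=0$ and where $g_\lambda=u$, the equation $\mu_g=\lambda$ at the remaining vertices determines $g_\lambda$ as an affine function of $\lambda$. There are finitely many such patterns.
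\end{proof}

\subsection{Balanced phases}

On a bipartite graph the phases $0$ and $1/2$ would do in Proposition \ref{prop:sweep}. The next lemma provides a substitute on every graph.

\begin{lem}\label{lem:phase}
On every finite simple graph there is a function $\theta$ with values in $[0,1)$, different at adjacent vertices, such that
\[
\sum_{y\sim x}\bigl(\{\theta(y)-\theta(x)\}-\tfrac12\bigr)=0\qquad\text{for every vertex }x.
\]
\end{lem}

\begin{proof}
The function $\varphi(s)=(\{s\}-\frac12)^2$ is continuous, even and $1$-periodic. It is smooth off $\Z$, and at the integers its derivative jumps down from $1$ to $-1$. Let $\theta$ minimize the sum of $\varphi(\theta(y)-\theta(x))$ over all edges $xy$, among functions with values in $\R/\Z$. If $\theta(x)=\theta(y)$ on some edge, then the sum has a concave kink as a function of $\theta(x)$, which cannot happen at a minimum. So the sum is differentiable in each $\theta(x)$, and the vanishing of this derivative is the claimed identity.
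\end{proof}

\end{document}
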